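# Exact universal ratios of coalescence times for directed polymers on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a zero-temperature directed polymer with Brownian disorder on a ring of $N$ sites, we compute exactly the antisymmetric part of the branch length spectrum of the tree of optimal paths. This gives an infinite family of exact ratios of coalescence times, independent of $N$, and the mean time of the first coalescence among any three paths. The same ratios hold at large $N$ for Poisson disorder. They differ from those of the known neutral and mean-field classes.

---

The optimal paths of a directed polymer in a random medium merge as one follows them into the past. They form a random tree, which can also be read as the genealogy of a population under selection. Let $T_p$ be the age of the most recent common ancestor of $p$ distinct end points chosen at random. Brunet, Derrida and Simon [1] proposed to classify such trees by ratios of the averages $\langle T_p\rangle$. These ratios are known exactly for Kingman's coalescent [2], for the Bolthausen–Sznitman coalescent [3], and for coalescing random walks on a ring [1]. For polymers on a cylinder in dimension $1+1$, which belong to the Kardar–Parisi–Zhang (KPZ) class, the simulations of [1] gave

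$$\langle T_3\rangle/\langle T_2\rangle\approx1.36,\qquad \langle T_4\rangle/\langle T_2\rangle\approx1.55, \tag{1}$$

and an analytic treatment was left open.

Later progress mostly concerns the infinite plane. In solvable models, the coalescence time of two paths has a tail with exponent $2/3$ [4,5]. The first coalescence among three neighbouring paths has a finite mean [6], and exponents of the branch length spectrum are known [7]. Recently, the probability that two paths have merged by a given time was expressed through derivatives of the covariance of their energies [8–10]. On the cylinder, the periodic directed landscape has been constructed [11]. To our knowledge, no ratio of mean coalescence times has been computed there.

Here we obtain infinitely many such ratios. In the tree of $p$ sites chosen at random, let $\ell_{p,j}$ be the mean total length of the branches that have exactly $j$ of these sites as descendants. In genetics this is the expected site frequency spectrum. For the Brownian polymer defined below, with $N$ sites and hopping cost $\mu$, we prove that for all $1\le j<p\le N$

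$$\boxed{\;\ell_{p,j}-\ell_{p,p-j}=A_N\,\frac{p-2j}{p+1}\,u_j\,u_{p-j}\;} \tag{2}$$

where

$$u_n=4^{-n}\binom{2n}{n},\qquad A_N=\frac{\mu^2N}{u_N}\simeq\sqrt\pi\,\mu^2N^{3/2}.$$

The size of the system enters only through the time scale $A_N$. The first two consequences, valid for $N\ge3$ and $N\ge5$ respectively, are

$$3\langle T_2\rangle-2\langle T_3\rangle=\frac{A_N}{64},\qquad
R\equiv\frac{4\langle T_2\rangle-6\langle T_3\rangle+5\langle T_4\rangle-2\langle T_5\rangle}{3\langle T_2\rangle-2\langle T_3\rangle}=\frac78 . \tag{3}$$

More generally, Eq. (2) expresses every $\langle T_p\rangle$ with $p$ odd in terms of $A_N$ and the averages with smaller even $p$. It does not determine the even ones, so the two numbers in Eq. (1) are not derived here.

The idea of writing a signed coalescence probability as a linear response is inspired by [8–10]. We also use the link between competition interfaces and second class particles [12], and the steady state found in [13]. The new step is a sum rule that allows the integral over time to be done in closed form.

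Section I proves this sum rule and solves it for Poisson disorder. Section II derives Eq. (2), the mean first coalescence time of three given paths, and the large $N$ limit for Poisson disorder.

## I. Optimal paths and second class particles

### A. Two semi-discrete polymers

Time is continuous and space is a ring of $N\ge2$ sites. A path may hop from $i-1$ to $i$ at any moment, possibly several times at once, at a cost $\mu$ per hop. Staying on site $i$ during $(s,s']$ costs $B_i(s')-B_i(s)$, where the $B_i$ are independent. We consider two kinds of disorder.

- **Brownian.** The $B_i$ are standard Brownian motions and $\mu>0$. This is the O'Connell–Yor polymer [14] at zero temperature, a standard member of the KPZ class [15].
- **Poisson.** The $B_i$ are Poisson processes of rate 1, and $K=N\mu$ is a nonnegative integer.

Let $E_i(t)$ be the minimal energy of a path arriving at site $i$ at time $t$. The gaps

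$$q_i=E_{i-1}+\mu-E_i$$

are nonnegative and add up to $N\mu$.

The rest of this section deals with Poisson disorder. For a polymer issued from one point, the gaps are then integers. When $B_i$ jumps, we say that clock $i$ rings, and $E_i$ becomes $\min(E_i+1,E_{i-1}+\mu)$. There are two cases.

- If $q_i\ge1$, then $q_i\to q_i-1$ and $q_{i+1}\to q_{i+1}+1$, and site $i$ keeps its optimal path. This convention settles the tie at $q_i=1$.
- If $q_i=0$, the gaps do not change. The path to $i$ is replaced by the path to $i-1$ followed by a hop, so $i$ becomes a descendant of $i-1$.

The gaps thus form a zero range process of $K$ particles. Each configuration has as many incoming as outgoing transitions. The steady state, in which we work, is therefore uniform on the set $\Omega_K$ of configurations, with $|\Omega_K|=\binom{K+N-1}{N-1}$.

### B. Families and markers

Call the descendants at time $t$ of a given site at time 0 a *family*, and let $n_k(t)$ be the mean number of families of size $k$. By stationarity, for $1\le k\le N-1$,

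$$\ell_k\equiv\ell_{N,k}=\int_0^\infty n_k(t)\,dt. \tag{4}$$

The integral converges. Indeed, if clocks $1,2,\dots,N-1$ ring $K+1$ times each, in this order, a single family is left whatever the initial state. Our aim is to compute

$$\Delta_k=\ell_k-\ell_{N-k}.$$

Families are arcs of the ring. We represent a boundary between sites $i-1$ and $i$ by a *marker* on site $i$. By the rules above, a marker on site $i$ moves to $i+1$ when clock $i$ rings and $q_i=0$. Markers that meet stay together.

Let $\sigma_t(i)$ be the position of the marker started at $i$. For $1\le k\le N-1$, the family of site $i$ has size $k$ exactly when $\sigma_t(i+1)=\sigma_t(i)+k$ modulo $N$.

A marker is a second class particle. Let $e_i$ denote one particle on site $i$. If the configuration $q$ evolves into $Q$, then with the same clocks $q+e_i$ evolves into $Q+e_{\sigma_t(i)}$.

### C. A sum rule

Fix $1\le k\le N-1$. Start from a configuration $q$, with any number of particles, and one marker at $i$. Let $F_t(q,i)$ be the mean number of particles at time $t$ on the site $k$ steps ahead of the marker.

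Take $q\in\Omega_K$ and run with the same clocks the four systems

$$(q+e_i,\,i+1),\qquad(q,\,i+1),\qquad(q+e_{i+1},\,i),\qquad(q,\,i).$$

Write $a=\sigma_t(i)$ and $b=\sigma_t(i+1)$ for the markers driven by $q$. Until $a$ and $b$ meet, the extra particle never shares a site with the marker, so the four systems are

$$(Q+e_a,\,b),\qquad(Q,\,b),\qquad(Q+e_b,\,a),\qquad(Q,\,a).$$

Add the four occupation numbers with signs $+,-,-,+$. The result is $\mathbf 1[a=b+k]-\mathbf 1[b=a+k]$.

When $a$ and $b$ meet, the first and third systems become identical, as do the second and fourth. The signed sum vanishes from then on. Hence

$$F_t(q+e_i,i+1)-F_t(q,i+1)-F_t(q+e_{i+1},i)+F_t(q,i)=P_q(N-k)-P_q(k),$$

where $P_q(k)$ is the probability that the family of $i$ has size $k$ at time $t$.

Now sum over $i$ and over $q\in\Omega_K$. The second and fourth terms cancel. The other two involve configurations of $M=K+1$ particles, and we get

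$$|\Omega_K|\,\big[n_k(t)-n_{N-k}(t)\big]=\sum_{q\in\Omega_M}\sum_i F_t(q,i)\,\big(\mathbf 1[q_{i-1}=0]-\mathbf 1[q_{i+1}=0]\big). \tag{5}$$

The right-hand side is a time derivative. To see this, give the state $(q,i)$ the weight

$$U(q,i)=q_i+1,$$

and compute the gain minus the loss of this state in the master equation.

- A particle jump from $j$ to $j+1$ leads to $q$ when $q_{j+1}\ge1$. It comes from a state of weight $q_i+1+\mathbf 1[j=i]-\mathbf 1[j+1=i]$. The loss through particle jumps is $q_i+1$ times the number of occupied sites. The balance is $\mathbf 1[q_{i+1}\ge1]-\mathbf 1[q_i\ge1]$.
- The marker only leaves empty sites, where its weight is 1. The balance is $\mathbf 1[q_{i-1}=0]-\mathbf 1[q_i=0]$.

The total is $\mathbf 1[q_{i-1}=0]-\mathbf 1[q_{i+1}=0]$, which is the factor in Eq. (5). Therefore

$$|\Omega_K|\,\big[n_k(t)-n_{N-k}(t)\big]=\frac{d}{dt}\sum_{q\in\Omega_M}\sum_iU(q,i)\,F_t(q,i). \tag{6}$$

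It remains to evaluate the sum at $t=0$ and $t=\infty$. The total weight is $(M+N)|\Omega_M|$.

The factor $q_i+1$ counts the ways of splitting site $i$ in two. So $U$ is the uniform law on $N+1$ sites, and the weighted mean of $F_0(q,i)=q_{i+k}$ is $M/(N+1)$.

As $t\to\infty$, $F_t$ tends to $\langle q_k\rangle_*$. Here $\langle\cdot\rangle_*$ denotes the steady state of $M$ particles seen from a single marker, which we place at site 0.

Since $|\Omega_M|/|\Omega_K|=(M+N-1)/M$, integrating Eq. (6) gives the sum rule

$$\Delta_k=\frac{(M+N)(M+N-1)}{M}\left[\langle q_k\rangle_*-\frac{M}{N+1}\right]. \tag{7}$$

### D. The profile seen from a marker

Encode the configuration seen from the marker by the cyclic word

$$2\;1^{q_0}\,0\,1^{q_1}\,0\cdots0\,1^{q_{N-1}}.$$

The allowed moves are $10\to01$, $12\to21$ and $20\to02$, each at rate 1. This is the totally asymmetric exclusion process on a ring with one second class particle.

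Its unique steady state is known [13], and we use its lattice path form [16]. The weight of the word $2X$ is the number of rearrangements of $X$ in which no prefix contains more 1's than the prefix of $X$ of the same length.

In terms of $S_k=q_0+\dots+q_{k-1}$, this says the following. The sequence $S$ is the upper member of a uniformly chosen pair of nondecreasing integer sequences

$$(S_1,\dots,S_{N-1}),\quad(S'_1,\dots,S'_{N-1}),\qquad 0\le S'_k\le S_k\le M .$$

The number of such pairs of length $n$ with values in $[0,m]$ is the Narayana number

$$Z(n,m)=\frac{n+m+1}{(n+1)(m+1)}\binom{n+m}{n}^2. \tag{8}$$

Let $2\le k\le N-1$ and $S_N=M$. Given all the other variables, $S_k$ is uniform on the integers between $\max(S_{k-1},S'_k)$ and $S_{k+1}$. Hence

$$\langle q_{k-1}-q_k\rangle_*=\langle 2S_k-S_{k-1}-S_{k+1}\rangle_*=\langle (S'_k-S_{k-1})_+\rangle_*=\sum_{m=0}^{K}\mathrm{Prob}\,(S_{k-1}\le m<S'_k).$$

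On the last event, the first $k-1$ entries of both sequences lie in $[0,m]$ and the remaining $N-k$ lie in $[m+1,M]$. The two parts do not otherwise constrain each other. With $k'=N+1-k$, Eq. (7) therefore gives

$$\Delta_{k-1}-\Delta_k=\frac{(M+N)(M+N-1)}{M\,Z(N-1,M)}\sum_{m=0}^{K}Z(k-1,m)\,Z(k'-1,K-m). \tag{9}$$

Together with $\Delta_{N-k}=-\Delta_k$, this determines $\Delta_k$ for all $N$ and $K$.

As a check, take $K=0$. Every ring of a clock then causes a replacement, and the model is the neutral one-dimensional model of [1], with one-sided hops. The size of a family is a symmetric random walk, which gives directly $\ell_k=N-k$. Equation (9) gives $\Delta_k=N-2k$, in agreement.

## II. Coalescence times in dimension $1+1$

### A. Brownian disorder

Fix $N$ and $\mu>0$, and let $K\to\infty$ in the Poisson model. Measure energies in units of $\lambda=K/(N\mu)$ and times in units of $\lambda^2$. Removing the mean of the disorder shifts the energies of all paths equally. A hop then costs $\mu$, and the disorder is

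$$\hat B_i(t)=\big(B_i(\lambda^2t)-\lambda^2t\big)/\lambda .$$

The $\hat B_i$ converge to Brownian motions, and the initial gaps converge to the uniform law on the simplex $\sum_i q_i=N\mu$. We can couple the models so that both convergences are almost sure, the first one uniformly on bounded intervals. Two steps show that the $\ell_k$ converge too.

*Convergence at fixed time.* The ancestor at time 0 of site $i$ at time $t$ minimizes $E_j(0)+\mathcal E_t(j,i)$ over $j$, where $\mathcal E_t(j,i)$ is the minimal energy from $j$ to $i$.

For large $K$, all stays shorter than some $\delta>0$ have an energy of modulus below $\mu/2$, and a path has at most $t/\delta$ longer stays. Optimal paths therefore have a bounded number of hops, and $\mathcal E_t$ converges. In particular, the uniform law of the gaps is stationary in the limit.

In the limit, the differences $E_j(0)-E_{j'}(0)$ have densities and are independent of $\mathcal E_t$. The minimizer is thus almost surely unique. So the ancestors converge, and $n_k(t)$ converges.

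*A uniform tail bound.* Put $C=(4N+3)\mu$. Consider a unit time window in which, measured from its start, $\hat B_0(s)$ stays within $\mu/4$ of $-Cs$ and the other $\hat B_i(s)$ stay within $\mu/4$ of 0. The probability of this event is bounded below for large $K$.

A path with $n$ hops that spends a time $\theta$ on site 0 has an energy of at least

$$n\mu-(n+1)\mu/2-C\theta\ \ge\ -\mu/2-C\theta$$

in this window. With the same end points, going to site 0 at once and leaving at the last moment costs at most $2N\mu+\mu/2-C$. Every optimal path therefore has $\theta>1/2$, and any two of them meet.

Disjoint windows are independent. Hence $n_k(t)$ decays exponentially for $k<N$, uniformly for large $K$. The same argument shows that the Brownian model forgets its initial condition.

By dominated convergence, we may take the limit of Eq. (9) divided by $\lambda^2$. For large $m$ we have $Z(n,m)\simeq m^{2n}/[n!\,(n+1)!]$, and the sum becomes a Beta integral. The result is

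$$\Delta_{k-1}-\Delta_k=(N\mu)^2\,\frac{2\binom{2k-2}{k-1}\binom{2k'-2}{k'-1}}{k\,k'\binom{2N}{N}}=\frac{NA_N}{2}\,\frac{u_{k-1}\,u_{k'-1}}{k\,k'} . \tag{10}$$

The antisymmetric solution is

$$\Delta_k=\frac{A_N}{N+1}\,(N-2k)\,u_k\,u_{N-k}. \tag{11}$$

To verify it, use $u_n=(1-\frac1{2n})u_{n-1}$ and the identity

$$(k'-k+1)\Big(1-\frac1{2k'}\Big)-(k'-k-1)\Big(1-\frac1{2k}\Big)=\frac{N(N+1)}{2kk'} .$$

This proves Eq. (2) for $p=N$.

### B. Samples of $p$ sites

A family of size $k$ contains $j$ of the $p$ sampled sites with probability

$$H(j|k)=\binom kj\binom{N-k}{p-j}\Big/\binom Np .$$

Thus $\ell_{p,j}=\sum_kH(j|k)\,\ell_k$. Since $H(p-j|N-k)=H(j|k)$,

$$\ell_{p,j}-\ell_{p,p-j}=\sum_kH(j|k)\,\Delta_k. \tag{12}$$

The sum can be extended to $0\le k\le N$, because $H$ vanishes at both ends. We now use

$$u_ku_{N-k}=\int_0^1\binom Nk x^k(1-x)^{N-k}\,\frac{dx}{\pi\sqrt{x(1-x)}} .$$

This is the law of the number $k$ of marked sites when $x$ is drawn from the arcsine law and each site is then marked with probability $x$. Given $x$, the numbers of marked sites inside and outside the sample are independent binomial variables. Therefore

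$$\sum_kH(j|k)(N-2k)u_ku_{N-k}=\int_0^1\binom pjx^j(1-x)^{p-j}\,\frac{p-2j+(N-p)(1-2x)}{\pi\sqrt{x(1-x)}}\,dx .$$

Under this Beta weight, whose total mass is $u_ju_{p-j}$, the mean of $1-2x$ is $(p-2j)/(p+1)$. The integral is thus $\frac{N+1}{p+1}(p-2j)u_ju_{p-j}$. Inserting this in Eq. (12) proves Eq. (2).

We next translate Eq. (2) into coalescence times. Let $h_m(k)=\binom km/\binom Nm$ be the probability that $m$ sampled sites all lie in a given family of size $k$. The $m$ sites have not coalesced when the family of the first one misses one of the others. Hence

$$\langle T_m\rangle=\sum_{k=1}^{N-1}\ell_k\,[h_1(k)-h_m(k)] ,$$

with $T_1=0$. Inclusion–exclusion gives

$$\frac{\ell_{p,1}}p=\sum_{m=2}^p(-1)^m\binom{p-1}{m-1}\langle T_m\rangle,\qquad \frac{\ell_{p,p-1}}p=\langle T_p\rangle-\langle T_{p-1}\rangle .$$

The case $j=1$ of Eq. (2) then reads

$$\sum_{m=2}^p(-1)^m\binom{p-1}{m-1}\langle T_m\rangle-\langle T_p\rangle+\langle T_{p-1}\rangle=A_N\,\frac{(p-2)\,u_{p-1}}{2p(p+1)} . \tag{13}$$

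For odd $p$ the coefficient of $\langle T_p\rangle$ is $-2$, so Eq. (13) determines it from the previous averages. For $p=3$ and $p=5$ the right-hand side is $A_N/64$ and $7A_N/512$, which proves Eq. (3).

The case $N=3$ can be checked independently. The quantity $3\langle T_2\rangle-2\langle T_3\rangle$ is the mean time of the first coalescence among three paths. For $N=3$, three families survive until a gap first vanishes, and up to that time $dq_i=dB_{i-1}-dB_i$. The mean exit time from the triangle is $q_0q_1q_2/(3\mu)$. Its uniform average is $3\mu^2/20$, which equals $A_3/64$.

### C. First coalescence of three given paths

Consider three sites that cut the ring into arcs of $a$, $b$ and $c$ bonds, with $a+b+c=N$. Let $\tau(a,b,c)$ be the mean time one must go back before two of their paths merge.

Suppose there are at least two families. The indicator that the three sites lie in distinct families then equals

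$$1-\#\{\text{arcs inside a family}\}+\#\{\text{unions of two arcs inside a family}\}.$$

Indeed, this is $1-0+0$, $1-1+0$ or $1-2+1$ when the sites occupy three, two or one of the families.

A family of size $k<N$ contains $(k-r)_+$ arcs of $r$ bonds. The probability that there are at least two families is $\frac1N\sum_{k<N}k\,n_k(t)$. By translation invariance,

$$\tau=\frac1N\sum_{k=1}^{N-1}\ell_k\Big\{k-\sum_{r=a,b,c}\big[(k-r)_+-(k-N+r)_+\big]\Big\}.$$

Let $G_r(k)=\min(k,r)-kr/N$ be the Green function of the discrete Laplacian on $[0,N]$. Since $a+b+c=N$, the expression in braces equals $\sum_{r=a,b,c}[G_r(k)-G_r(N-k)]$. Only the antisymmetric part of $\ell_k$ contributes, and

$$\tau=\phi(a)+\phi(b)+\phi(c),\qquad\phi(r)=\frac1N\sum_kG_r(k)\,\Delta_k . \tag{14}$$

The function $\phi$ vanishes at $0$ and $N$ and solves $2\phi(r)-\phi(r-1)-\phi(r+1)=\Delta_r/N$.

Put $w_n=(2n+1)u_n=2(n+1)u_{n+1}$. Then

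$$w_rw_{N-1-r}-w_{r-1}w_{N-r}=2(N-2r)\,u_ru_{N-r}.$$

Also, $\sum_nw_nz^n=(1-z)^{-3/2}$ gives $\sum_{k=0}^{N-1}w_kw_{N-1-k}=N(N+1)/2$. With Eq. (11), these two facts show that $\phi(r)=\frac14A_N[r/N-I_N(r)]$, where

$$I_N(r)=\frac2{N(N+1)}\sum_{k=0}^{r-1}w_k\,w_{N-1-k}.$$

We conclude that, for all $N$ and all positions,

$$\boxed{\;\tau(a,b,c)=\frac{A_N}4\,\big[1-I_N(a)-I_N(b)-I_N(c)\big]\;} \tag{15}$$

For large $N$ and $r\simeq xN$, the function $I_N$ becomes the distribution function of the semicircle law:

$$I_N(r)\to\frac8\pi\int_0^x\sqrt{y(1-y)}\,dy . \tag{16}$$

If instead $a$ and $b$ stay fixed as $N\to\infty$, we use $1-I_N(c)=I_N(a+b)$ and find

$$\tau\to\mu^2\,(W_{a+b}-W_a-W_b),\qquad W_r=\sum_{k<r}w_k=\tfrac23\,r(2r+1)u_r\simeq\frac{4r^{3/2}}{3\sqrt\pi}. \tag{17}$$

For three neighbouring sites the limit is $\mu^2/2$. This is an explicit counterpart, for every spacing, of the mean whose finiteness is proved for lattice models in [6]. For three independent Brownian motions the corresponding mean is $ab$ [17].

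### D. Poisson disorder at fixed hopping cost

We return to the Poisson model and let $N\to\infty$ with $\mu=K/N>0$ fixed. Let

$$P_k(m)=\binom{k-1+m}{m}\frac{\mu^m}{(1+\mu)^{k+m}},\qquad z_k(m)=\frac{k+m}{k(m+1)}\,P_k(m)^2 .$$

Here $P_k$ is the law of a sum of $k$ geometric variables of mean $\mu$ and variance $\mu(1+\mu)$. By Eq. (8), Eq. (9) can be rewritten as

$$\Delta_{k-1}-\Delta_k=\frac{\mu^2(M+N)(M+N-1)}{M\,z_N(M)}\sum_{m=0}^Kz_k(m)\,z_{k'}(K-m). \tag{18}$$

We apply the local limit theorem, together with the exponential smallness of $P_k(m)$ for $m\le\mu k/2$. Uniformly in $m$,

$$z_k(m)=\kappa\,k^{-3/2}\big[g_k(m-\mu k)+o(k^{-1/2})\big],\qquad\kappa=\frac{(1+\mu)^{1/2}}{2\sqrt\pi\,\mu^{3/2}},$$

where $g_k$ is the centred Gaussian density of variance $\mu(1+\mu)k/2$. Likewise $\sum_mz_k(m)\simeq\kappa k^{-3/2}$. When $k/N$ stays away from 0 and 1, convolving the two Gaussians gives

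$$\Delta_{k-1}-\Delta_k\simeq\frac{N\tilde A_N}{2\pi\,(kk')^{3/2}},\qquad\tilde A_N=\sqrt\pi\,\frac{(1+\mu)^{5/2}}{\mu^{1/2}}\,N^{3/2}. \tag{19}$$

This is the large $N$ form of Eq. (10), with $A_N$ replaced by $\tilde A_N$.

The estimates $\sum_mz_k(m)=O(k^{-3/2})$ and $\max_mz_k(m)=O(k^{-2})$ show that, for all $k$, the left-hand side of Eq. (19) is at most a constant times the right-hand side. We can therefore sum from $k\approx N/2$ and use dominated convergence in Eqs. (12) and (14).

It follows that Eq. (2) at fixed $p$, and Eqs. (15) and (16) at macroscopic spacings, hold for Poisson disorder with $\tilde A_N$ in place of $A_N$, up to errors $o(N^{3/2})$. In particular $R\to7/8$ for every such $\mu$. The disorder and the hopping cost change only the time scale.

## III. Conclusion

We have computed the antisymmetric part of the branch length spectrum for directed polymers on a cylinder, and from it an infinite family of ratios of coalescence times. Table I compares the simplest one with its value in the other classes of [1]. The four values of $R$ are distinct. For the two models studied here, this proves that the tree of optimal paths belongs to none of the three previously solved classes, a conclusion that in [1] rested on simulations.

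| | $\langle T_3\rangle/\langle T_2\rangle$ | $\langle T_4\rangle/\langle T_2\rangle$ | $\langle T_5\rangle/\langle T_2\rangle$ | $R$ |
|---|---|---|---|---|
| Neutral model in $d=1$ | $7/5$ | $8/5$ | $12/7$ | $6/7$ |
| Directed polymers in $1+1$ | $\approx1.36$ [1] | $\approx1.55$ [1] | Eq. (20) | $\mathbf{7/8}$ |
| Kingman | $4/3$ | $3/2$ | $8/5$ | $9/10$ |
| Bolthausen–Sznitman | $5/4$ | $25/18$ | $427/288$ | $23/24$ |

*Table I. The first row follows from the formula $\langle T_p\rangle\propto(p-1)(p+4)/[(p+1)(p+2)]$ of [1]. The last two rows follow from the merger rates of these coalescents.*

The value $R=7/8$ is equivalent to an exact relation between the ratios considered in [1]:

$$16\,\frac{\langle T_5\rangle}{\langle T_2\rangle}=11-34\,\frac{\langle T_3\rangle}{\langle T_2\rangle}+40\,\frac{\langle T_4\rangle}{\langle T_2\rangle}. \tag{20}$$

Applying it to the lattice models of [1] relies on universality, which we have shown only between Brownian and Poisson disorder. With the values in Eq. (1), it predicts $\langle T_5\rangle/\langle T_2\rangle\approx1.67$.

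The symmetric part $\ell_k+\ell_{N-k}$ remains unknown. Our method cannot see it, because a period with exactly two families contributes nothing to $\Delta_k$. By Eq. (3), the limit of $\langle T_3\rangle/\langle T_2\rangle$ now depends on a single missing number, the limit of $\langle T_2\rangle/A_N$.

## References

[1] É. Brunet, B. Derrida and D. Simon, Phys. Rev. E **78**, 061102 (2008); arXiv:0806.1603.

[2] J. F. C. Kingman, Stochastic Process. Appl. **13**, 235 (1982).

[3] E. Bolthausen and A.-S. Sznitman, Commun. Math. Phys. **197**, 247 (1998).

[4] R. Basu, S. Sarkar and A. Sly, arXiv:1704.05219.

[5] T. Seppäläinen and X. Shen, arXiv:1911.03792.

[6] A. Krishnan, F. Rassoul-Agha and T. Seppäläinen, arXiv:2610.27433.

[7] S. Ganguly, J. Schweinsberg and Y. Shuai, arXiv:2506.01787.

[8] F. Rassoul-Agha, X. Shen, R. Zhang and G. Zheng, arXiv:2609.02064.

[9] Y. Gu, J. Quastel and T. Xian, arXiv:2611.33444.

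[10] R. Zhang, arXiv:2611.30085.

[11] A. Aggarwal, I. Corwin and D. Schmid, arXiv:2607.18104.

[12] P. A. Ferrari and L. P. R. Pimentel, Ann. Probab. **33**, 1235 (2005).

[13] B. Derrida, S. A. Janowsky, J. L. Lebowitz and E. R. Speer, J. Stat. Phys. **73**, 813 (1993).

[14] N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001).

[15] D. Dauvergne, J. Ortmann and B. Virág, Acta Math. **229**, 201 (2022).

[16] L. W. Shapiro and D. Zeilberger, J. Math. Biol. **15**, 351 (1982); O. Angel, J. Combin. Theory A **113**, 625 (2006).

[17] D. Coupier, K. Saha, A. Sarkar and V. C. Tran, arXiv:1508.06919.
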